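\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ex}{ex}

\title{Exact linear thresholds for bipartite subdivisions \\ with applications to hypergraphs and incidence geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K\"odm\"on, Li, and Zeng proved that the linear threshold of the subdivision $K_{s,t}'$ is at most $2-1/s$, and asked whether this is the exact value once $t$ is large in terms of $s$. We prove that it is, for all $s\geq 2$ and $t>(s-1)!$. For these $s,t$ and every uniformity $k$, we construct $k$-uniform hypergraphs with $m$ vertices and $m^{2-1/s-o(1)}$ edges that contain no Berge copy of $K_{s,t}$.

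There are two further consequences. Hypergraphs of girth five with $m^{3/2-o(1)}$ edges exist in every uniformity, which was previously known for uniformity at most six. Also, the threshold $2-1/s$ is attained by grid-free configurations of points and lines in the real plane.
\end{abstract}

\section{Introduction}

How many edges can a bipartite graph with sides of sizes $m$ and $n$ have if it avoids a fixed bipartite graph $H$? For $H=K_{s,t}$ this is the \textit{Zarankiewicz problem}, and the bound $O(mn^{1-1/s}+n)$ of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} becomes linear in $n$ as soon as $n\geq m^s$. K\"odm\"on, Li, and Zeng~\cite{KLZ} introduced a parameter that locates this transition for general $H$. In their setting a bipartite graph $G=(U\sqcup V,E)$ has a left side $U$ and a right side $V$, and a \textit{copy} of $H$ must respect the sides. The \textit{linear threshold} of $H$ is the least real $\sigma$ with the following property: for each $\epsilon>0$ there is a $\delta$ such that the inequalities $|V|\geq\epsilon|U|^\sigma$ and $|E|\geq\delta|V|$ force a copy of $H$ in $G$.

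The \textit{subdivision} $F'$ of a graph $F$ has the vertices of $F$ on the left and the edges of $F$ on the right, each edge being joined to its two ends. The main theorem of~\cite{KLZ} places the linear threshold of $K_{s,t}'$ between $2-1/s-1/t$ and $2-1/s$. It settles the case $s=1$, but for $s\geq2$ its probabilistic lower bound leaves a gap for every fixed $t$. Problem~6.1 of~\cite{KLZ} asks whether the gap disappears when $t$ is sufficiently large in terms of $s$ alone. We answer this question affirmatively.

\begin{theorem}\label{main}
For all integers $s\geq 2$ and $t>(s-1)!$, the linear threshold of $K_{s,t}'$ is exactly $2-1/s$.
\end{theorem}

In particular, the cycle $C_8=K_{2,2}'$ has linear threshold $3/2$, and $K_{3,3}'$ has linear threshold $5/3$. The range $t>(s-1)!$ is the one in which the projective norm graphs of Alon, R\'onyai, and Szab\'o~\cite{ARS} determine the order of the Tur\'an number $\ex(m,K_{s,t})$. We do not determine the threshold when $4\leq s\leq t\leq(s-1)!$; see Section~\ref{sec_remark}. Jiang and Longbrake~\cite{JL} have studied unbalanced extremal numbers of even subdivisions of $K_{s,t}$ more generally.

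\medskip

The lower bound in Theorem~\ref{main} is best expressed through hypergraphs. A \textit{Berge copy} of a graph $F$ in a hypergraph is a copy of $F'$ in its incidence graph, with the vertices on the left and the edges on the right. A \textit{Berge cycle} of length $\ell\geq 2$ is a cycle of length $2\ell$ in the incidence graph, and the \textit{girth} is the length of a shortest Berge cycle. To bound the linear threshold from below, we need dense $k$-uniform hypergraphs without a Berge copy of $K_{s,t}$, where $t$ is fixed and $k$ is arbitrarily large. The order of the quantifiers is the difficulty. Already for $s=2$, the constructions with $\Theta(m^{3/2})$ edges by Timmons~\cite{Timmons} and by Gerbner, Methuku, and Vizer~\cite{GMV} require $t$ to grow with $k$.

\begin{theorem}\label{berge}
Fix integers $s\geq2$, $t>(s-1)!$, and $k\geq2$. There is a constant $C=C(s,k)$ such that, for all sufficiently large $m$, some $k$-uniform hypergraph on $m$ vertices has girth at least four, contains no Berge copy of $K_{s,t}$, and has at least
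\begin{equation*}
    m^{2-1/s}\,e^{-C\sqrt{\log m}}
\end{equation*}
edges.
\end{theorem}

The exponent is optimal. Indeed, choosing one pair of vertices from each edge of such a hypergraph produces a $K_{s,t}$-free graph with equally many edges, and $\ex(m,K_{s,t})=O(m^{2-1/s})$ by~\cite{KST}. The case $s=t=2$ is of independent interest.

\begin{corollary}\label{girth}
For every fixed $k\geq2$, the maximum number of edges in a $k$-uniform hypergraph with $m$ vertices and girth at least five is $m^{3/2-o(1)}$.
\end{corollary}

Lazebnik and Verstra\"ete~\cite{LV} found the asymptotics of this maximum for $k=3$. The statement for all $k$ was asserted without proof in~\cite{TV}, as a consequence of a method of Ruzsa~\cite{Ruzsa}, and has since been used in several papers. Haymaker, Tait, and Timmons~\cite{HTT} identified an obstacle to that approach. They proved the statement for $k\in\{4,5,6\}$ and obtained the lower bound $\Omega(m^{10/7})$ for general $k$.

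\medskip

Linear thresholds were introduced as a tool for incidence bounds, so it is natural to ask whether geometric incidence graphs reach the threshold. Let $(P,L)$ be a configuration of points and lines. An \textit{$s$-by-$t$ grid} in $(P,L)$ consists of $s$ lines of $L$ and $t$ other lines of $L$ such that each line of the first family meets each line of the second in a point of $P$, and these $st$ points are distinct. Incidence bounds for grid-free configurations were proved by Mirzaei and Suk~\cite{MS} in the real plane and in~\cite{KLZ} in the complex plane. Our hypergraphs can be drawn with real lines.

\begin{theorem}\label{grid}
Fix integers $s\geq2$, $t>(s-1)!$, and $k\geq2$. Consider configurations $(P,L)$ in $\mathbb{R}^2$ that have no $s$-by-$t$ grid, have at most $m$ lines, and have every point of $P$ on at least $k$ lines of $L$. The maximum of $|P|$ over these configurations is $m^{2-1/s-o(1)}$.
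\end{theorem}

\medskip

Our construction has the shape introduced by Ruzsa and Szemer\'edi~\cite{RS}: the vertices receive $k$ colors, and the vertex of color $j$ in an edge is $x+\lambda_jy$. We restrict the pair $(x,y)$ in two ways. First, the coordinates of $y$ lie in a Behrend-type set that excludes all cycles whose vertices have distinct colors. Hence one of the two classes of a Berge copy of $K_{s,t}$ must be monochromatic. Second, we fix the field norm of a determinant formed from $x$ and $y$. The effect is that, as seen from any one color class, all the other classes together lie in a single projective norm graph, however large $k$ is. The combination of an algebraic condition with a Behrend-type set goes back to Ruzsa~\cite{Ruzsa}, who used a parabola, and it is also the approach of~\cite{HTT}. The determinant condition is the main new ingredient.

Section~\ref{sec_behrend} provides the Behrend-type set. Section~\ref{sec_main} contains the construction and the proofs of Theorems~\ref{main} and~\ref{berge}. Theorem~\ref{grid} is proved in Section~\ref{sec_grid}, and Section~\ref{sec_remark} discusses what remains open. We write $[N]=\{1,\dots,N\}$, and logarithms are natural. Implicit constants may depend on $s$, $t$, and $k$.

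\section{Behrend-type sets for all cyclic orders}\label{sec_behrend}

A cycle that visits the distinct colors $i_1,\dots,i_\ell$ leads to equation~\eqref{eq:cycle} below. If $\lambda_{i_1}<\dots<\lambda_{i_\ell}$, the equation expresses one unknown as a convex combination of the others, and Behrend's sphere construction applies~\cite{Behrend,Ruzsa}. We need to handle every order of the colors at once. Results of this kind, with coefficients growing with $N$ and a loss of $N^{o(1)}$, appear in the work of Alon, Fischer, and Szegedy~\cite{AFS}, Ge and Shangguan~\cite{GS}, and Wei, Zhang, and Ge~\cite{WZG}. We give a self-contained proof with a loss of the same form as Behrend's. Its idea is to replace the coefficients by polynomials that appear in every possible order somewhere on the real line.

\begin{lemma}\label{behrend}
For each integer $k\geq2$ there is a constant $C_k$ such that, for all sufficiently large $N$, there exist distinct positive integers $\lambda_1,\dots,\lambda_k\leq e^{C_k\sqrt{\log N}}$ and a set $B\subset[N]$ with $|B|\geq Ne^{-C_k\sqrt{\log N}}$ satisfying the following. If $\ell\geq2$, the indices $i_1,\dots,i_\ell\in[k]$ are distinct, $i_{\ell+1}=i_1$, and $b_1,\dots,b_\ell\in B$ satisfy
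\begin{equation}\label{eq:cycle}
    \sum_{r=1}^{\ell}(\lambda_{i_{r+1}}-\lambda_{i_r})\,b_r=0,
\end{equation}
then $b_1=\dots=b_\ell$.
\end{lemma}

\begin{proof}
For each permutation $\tau$ of $[k]$, choose an integer $a_\tau$ so that the intervals $I_\tau=[a_\tau-2,a_\tau+2]$ are pairwise disjoint. By the Weierstrass approximation theorem, for each $j\in[k]$ there is a polynomial with rational coefficients that is within $1/3$ of the constant $\tau(j)$ on $I_\tau$, simultaneously for all $\tau$. Multiplying these $k$ polynomials by a common positive denominator, we obtain $\Lambda_1,\dots,\Lambda_k\in\Z[X]$ such that
\begin{equation}\label{eq:order}
    \Lambda_i<\Lambda_j\ \text{ throughout } I_\tau\quad\text{whenever }\tau(i)<\tau(j).
\end{equation}
These choices depend only on $k$. For a real polynomial $g$, define
\begin{equation*}
    \mu_\tau(g)=\int_0^1 g\big(a_\tau+2\cos(2\pi\theta)\big)\,d\theta.
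\end{equation*}
This is the constant term of the Laurent polynomial $g(a_\tau+z+z^{-1})$, so it is an integer when $g\in\Z[X]$. Moreover, $\mu_\tau(g)>0$ if $g$ is a nonzero polynomial that is nonnegative on $I_\tau$.

Let $\|g\|$ be the sum of the absolute values of the coefficients of $g$, and put
\begin{equation*}
    A=1+2\sum_{j=1}^k\|\Lambda_j\|,\qquad D=\big\lceil\sqrt{\log N}\big\rceil,\qquad M=\big\lfloor N^{1/D}/A\big\rfloor,\qquad R=AM.
\end{equation*}
For large $N$ we have $M\geq N^{1/D}/(2A)\geq1$ and $M\leq R\leq N^{1/D}\leq e^D$. We shall use the following observation: a nonzero integer polynomial whose coefficients have absolute value less than $R$ cannot vanish at $R$, since otherwise $R$ would divide its lowest nonzero coefficient.

Let $\mathcal{F}$ be the set of polynomials of degree less than $D$ with coefficients in $\{0,\dots,M-1\}$. Then $|\mathcal{F}|=M^D\geq N(2A)^{-D}$. Every $f\in\mathcal{F}$ has absolute value at most $e^{O(D)}$ on the fixed intervals $I_\tau$, so the same is true of each of the $k\cdot k!$ integers $\mu_\tau(\Lambda_jf^2)$. By the pigeonhole principle, there are integers $\gamma_{\tau,j}$ and a subset $\mathcal{F}_0\subset\mathcal{F}$ with $|\mathcal{F}_0|\geq Ne^{-O(D)}$ such that
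\begin{equation}\label{eq:spheres}
    \mu_\tau(\Lambda_jf^2)=\gamma_{\tau,j}\quad\text{for all }f\in\mathcal{F}_0,\text{ all }\tau,\text{ and all }j\in[k].
\end{equation}
We set
\begin{equation*}
    B=\{f(R)+1:f\in\mathcal{F}_0\}\qquad\text{and}\qquad\lambda_j=\Lambda_j(R)+\lambda_0,
\end{equation*}
where the integer $\lambda_0$ is chosen to make the smallest $\lambda_j$ equal to $1$. By the observation, $|B|=|\mathcal{F}_0|$ and the $\lambda_j$ are distinct. Also $B\subset[R^D]\subset[N]$ and $\lambda_j\leq e^{O(D)}$, so the size requirements hold for a suitable $C_k$.

Now suppose that \eqref{eq:cycle} holds. Write $b_r=f_r(R)+1$ with $f_r\in\mathcal{F}_0$, and let $c_r=\Lambda_{i_{r+1}}-\Lambda_{i_r}$. Since $\sum_rc_r=0$, equation~\eqref{eq:cycle} says that the polynomial $\sum_rc_rf_r$ vanishes at $R$. Its coefficients have absolute value at most $M\sum_r\|c_r\|<R$, so it is the zero polynomial. Expanding the squares and using $\sum_rc_r=\sum_rc_rf_r=0$, we get the polynomial identity
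\begin{equation}\label{eq:variance}
    \sum_{r=1}^{\ell-1}c_r(f_r-f_\ell)^2=\sum_{r=1}^{\ell}c_rf_r^2.
\end{equation}
Choose $\tau$ with $\tau(i_1)<\dots<\tau(i_\ell)$ and apply $\mu_\tau$ to \eqref{eq:variance}. By \eqref{eq:spheres}, the right hand side gives $\sum_{r=1}^\ell(\gamma_{\tau,i_{r+1}}-\gamma_{\tau,i_r})=0$. By \eqref{eq:order}, the polynomials $c_1,\dots,c_{\ell-1}$ are positive on $I_\tau$, so the left hand side gives a positive number unless $f_r=f_\ell$ for all $r$. Therefore $b_1=\dots=b_\ell$.
\end{proof}

\section{Linear thresholds of bipartite subdivisions}\label{sec_main}

Throughout this section $s\geq2$. For a prime $p$, let $\K=\F_{p^{s-1}}$, and let $\Nm:\K\to\F_p$ be the norm map $\Nm(\xi)=\prod_{j=0}^{s-2}\xi^{p^j}$. It is multiplicative, it vanishes only at zero, and $\Nm(c)=c^{s-1}$ for $c\in\F_p$. We use the following theorem of Koll\'ar, R\'onyai, and Szab\'o.

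\begin{theorem}[\cite{KRS}]\label{krs}
Let $a_{ij}$ and $b_i$ ($1\leq i,j\leq d$) be elements of a field, with $a_{ij}\neq a_{i'j}$ whenever $i\neq i'$. Then the system $\prod_{j=1}^d(x_j-a_{ij})=b_i$ ($1\leq i\leq d$) has at most $d!$ solutions $(x_1,\dots,x_d)$ in that field.
\end{theorem}

The next lemma restates the main property of projective norm graphs, and its proof is that of Alon, R\'onyai, and Szab\'o~\cite{ARS}.

\begin{lemma}\label{norm}
Let $S,T\subset\K$ with $|S|=s$. Suppose there are functions $\alpha:S\to\F_p^*$ and $\beta:T\to\F_p^*$ such that $\Nm(\eta-\xi)=\alpha(\xi)\beta(\eta)$ for all $\xi\in S$ and $\eta\in T$. Then $|T|\leq(s-1)!$.
\end{lemma}

\begin{proof}
Write $S=\{\xi_1,\dots,\xi_s\}$. The elements $a_i=1/(\xi_i-\xi_s)$ for $1\leq i\leq s-1$ are distinct. The hypothesis implies $\xi_s\notin T$, so for $\eta\in T$ we can put $w=1/(\eta-\xi_s)$. Then $w-a_i=-a_i(\eta-\xi_i)/(\eta-\xi_s)$, and hence
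\begin{equation*}
    \prod_{j=0}^{s-2}\big(w^{p^j}-a_i^{p^j}\big)=\Nm(w-a_i)=\Nm(-a_i)\,\frac{\alpha(\xi_i)}{\alpha(\xi_s)}\qquad(1\leq i\leq s-1).
\end{equation*}
The right hand sides do not depend on $\eta$. By Theorem~\ref{krs} with $d=s-1$, there are at most $(s-1)!$ possibilities for $w$, and $w$ determines $\eta$.
\end{proof}

We can now carry out the construction. We record its explicit form, which is needed again in Section~\ref{sec_grid}.

\begin{proposition}\label{construction}
Fix $s\geq2$, $t>(s-1)!$, and $k\geq2$, and let $m$ be sufficiently large. There exist a prime $p\leq m^{1/s}$, distinct positive integers $\lambda_1,\dots,\lambda_k$, a set $U\subset[p-1]^s$ with a coloring $\chi:U\to[k]$, and a set $\mathcal{E}\subset[p-1]^s\times[p-1]^s$ with the following properties:
\begin{itemize}
    \item[(I)] $|\mathcal{E}|\geq m^{2-1/s}e^{-O(\sqrt{\log m})}$.
    \item[(II)] For all $(x,y)\in\mathcal{E}$ and $j\in[k]$, the integer vector $x+\lambda_jy$ lies in $U$ and has color $j$.
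    \item[(III)] The sets $e(x,y)=\{x+\lambda_jy:j\in[k]\}$ for $(x,y)\in\mathcal{E}$ are distinct. The $k$-uniform hypergraph they form on $U$ has girth at least four and contains no Berge copy of $K_{s,t}$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{behrend} with $N=\lfloor m^{1/s}e^{-(C_k+1)\sqrt{\log m}}\rfloor$ to obtain $\lambda_1,\dots,\lambda_k$ and $B$. Let $\lambda^*=\max_j\lambda_j$. By Bertrand's postulate there is a prime $p$ with $(\lambda^*+1)N<p\leq2(\lambda^*+1)N$, and $p\leq m^{1/s}$ when $m$ is large. This choice ensures that the $\lambda_j$ are distinct modulo $p$, and that $x+\lambda_jy\in[p-1]^s$ for all $x,y\in[N]^s$ and $j\in[k]$.

\medskip
\noindent\textbf{The determinant condition}: Fix a basis $\omega_1,\dots,\omega_{s-1}$ of $\K$ over $\F_p$. For $v=(v_1,\dots,v_s)\in\Z^s$, let
\begin{equation*}
    z(v)=v_1\omega_1+\dots+v_{s-1}\omega_{s-1}\in\K\qquad\text{and}\qquad h(v)=(v_s\bmod p)\in\F_p.
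\end{equation*}
For $v,w\in\Z^s$, define
\begin{equation*}
    \Phi(v,w)=\Nm\big(h(v)z(w)-h(w)z(v)\big).
\end{equation*}
The expression inside the norm is bilinear and alternating in $v$ and $w$. Therefore
\begin{equation}\label{eq:homogeneous}
    \Phi(x+\lambda_iy,\,x+\lambda_jy)=(\lambda_j-\lambda_i)^{s-1}\,\Phi(x,y)\qquad\text{for all }x,y\in\Z^s.
\end{equation}
For $v\in[p-1]^s$ we have $h(v)\neq0$, and we put $\zeta(v)=z(v)/h(v)$. The pair $(\zeta(v),h(v))$ determines $v$ within $[p-1]^s$, and
\begin{equation}\label{eq:projective}
    \Phi(v,w)=h(v)^{s-1}h(w)^{s-1}\Nm\big(\zeta(w)-\zeta(v)\big)\qquad\text{for all }v,w\in[p-1]^s.
\end{equation}

Given $y\in B^s$, a vector $x\in[N]^s$ has $\Phi(x,y)=0$ only if $\zeta(x)=\zeta(y)$. There are at most $N$ such vectors, one for each value of the last coordinate. So $\Phi(x,y)\neq0$ for at least half of the pairs $(x,y)\in[N]^s\times B^s$. Consequently, for some $\kappa\in\F_p^*$, the set
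\begin{equation*}
    \mathcal{E}_0=\{(x,y)\in[N]^s\times B^s:\Phi(x,y)=\kappa\}
\end{equation*}
satisfies
\begin{equation}\label{eq:count}
    |\mathcal{E}_0|\geq\frac{N^s|B|^s}{2p}\geq m^{2-1/s}e^{-O(\sqrt{\log m})}.
\end{equation}

\noindent\textbf{Choosing the vertices}: The map $c\mapsto c^{s-1}$ on $\F_p^*$ has fibers of size at most $s-1$. For each $\xi\in\K$, choose a uniformly random color $j_\xi\in[k]$, and form a set $H_\xi\subset\F_p^*$ by picking one uniformly random element from each nonempty fiber. All these choices are independent. Define
\begin{equation*}
    U=\{v\in[p-1]^s:h(v)\in H_{\zeta(v)}\}\qquad\text{and}\qquad\chi(v)=j_{\zeta(v)}.
\end{equation*}
Thus the color of $v\in U$ is determined by $\zeta(v)$, and $v$ itself is determined by $\zeta(v)$ and $h(v)^{s-1}$.

Let $\mathcal{E}$ consist of those $(x,y)\in\mathcal{E}_0$ for which $x+\lambda_jy$ lies in $U$ and has color $j$ for every $j\in[k]$. For any $(x,y)\in\mathcal{E}_0$, the $k$ elements $\zeta(x+\lambda_jy)$ are distinct, by \eqref{eq:homogeneous}, \eqref{eq:projective}, and $\kappa\neq0$. Hence $(x,y)$ belongs to $\mathcal{E}$ with probability at least $(k(s-1))^{-k}$. We fix an outcome with $|\mathcal{E}|\geq(k(s-1))^{-k}|\mathcal{E}_0|$. Property (I) follows from \eqref{eq:count}, and (II) holds by definition.

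\medskip
\noindent\textbf{Excluding Berge copies}: Each set $e(x,y)$ has exactly one vertex of each color, and its vertices of colors $1$ and $2$ determine $(x,y)$. So these sets are distinct, and they form a $k$-uniform hypergraph $\mathcal{H}$ on $U$.

\begin{claim}\label{rainbow}
The hypergraph $\mathcal{H}$ has no Berge cycle whose vertices have pairwise distinct colors.
\end{claim}

\noindent Suppose that $u_1,\dots,u_\ell$ have distinct colors $i_1,\dots,i_\ell$, and that $u_r,u_{r+1}\in e(x_r,y_r)$ for all $r$, where the $\ell$ edges are distinct and indices are taken modulo $\ell$. Then $u_{r+1}-u_r=(\lambda_{i_{r+1}}-\lambda_{i_r})y_r$. Summing over $r$ shows that \eqref{eq:cycle} holds in each of the $s$ coordinates, so Lemma~\ref{behrend} gives $y_1=\dots=y_\ell$. It follows that $x_1=u_2-\lambda_{i_2}y_1=u_2-\lambda_{i_2}y_2=x_2$. The first two edges therefore coincide, and this contradiction proves the claim.

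Any two vertices of a Berge cycle of length two or three lie in a common edge, and hence have different colors. By Claim~\ref{rainbow}, the girth of $\mathcal{H}$ is at least four.

Finally, suppose that $\mathcal{H}$ contains a Berge copy of $K_{s,t}$ with vertex classes $S$ and $T$, where $|S|=s$ and $|T|=t$. Each $u\in S$ and $w\in T$ lie in a common edge, so $\chi(u)\neq\chi(w)$. By \eqref{eq:homogeneous} and \eqref{eq:projective},
\begin{equation}\label{eq:factor}
    \Nm\big(\zeta(w)-\zeta(u)\big)=\frac{\kappa\,(\lambda_{\chi(w)}-\lambda_{\chi(u)})^{s-1}}{h(u)^{s-1}\,h(w)^{s-1}}\neq0\qquad\text{for all }u\in S,\ w\in T.
\end{equation}
The map $\zeta$ is injective on $S$. Indeed, if $u,u'\in S$ have $\zeta(u)=\zeta(u')$, then they have the same color. Applying \eqref{eq:factor} with any $w\in T$ gives $h(u)^{s-1}=h(u')^{s-1}$, and so $u=u'$. For the same reason, $\zeta$ is injective on $T$.

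If $S$ and $T$ each contained two vertices of different colors, these four vertices would have four different colors and would lie on a Berge cycle of length four, contrary to Claim~\ref{rainbow}. So one of $S$ and $T$ is monochromatic. The numerator in \eqref{eq:factor} then depends on only one of $u$ and $w$, and the right hand side is a function of $u$ times a function of $w$. Lemma~\ref{norm}, applied to $\zeta(S)$ and $\zeta(T)$, yields $t\leq(s-1)!$. This contradiction establishes (III).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{berge}]
The hypergraph in Proposition~\ref{construction} has at most $p^s\leq m$ vertices. Add isolated vertices until there are exactly $m$.
\end{proof}

The upper bound in Theorem~\ref{main} is due to K\"odm\"on, Li, and Zeng~\cite{KLZ}. For completeness we include a short proof that works for a general graph. Its first step is the greedy argument of Gerbner and Palmer~\cite{GP}.

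\begin{proposition}\label{upper}
Let $F$ be a graph with $f$ vertices and at least one edge, and suppose that $\ex(m,F)\leq cm^\alpha$ for all $m$, where $\alpha>1$. Then every bipartite graph $G=(U\sqcup V,E)$ without a copy of $F'$ satisfies
\begin{equation*}
    |E|\leq4f|V|+c'|U|^\alpha,
\end{equation*}
where $c'$ depends only on $f$, $c$, and $\alpha$. In particular, the linear threshold of $F'$ is at most $\alpha$.
\end{proposition}

\begin{proof}
We first show that, for any $W\subset U$, at most $\ex(|W|,F)$ vertices of $V$ have $f$ or more neighbors in $W$. Go through these vertices one at a time, and assign to each a pair of its neighbors in $W$ that has not been assigned before. The graph of assigned pairs never contains $F$, because a copy of $F$ together with the owners of its edges would be a copy of $F'$ in $G$. In particular it never contains $K_f$, so the next vertex always finds an unassigned pair. The bound follows.

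Write $m=|U|$, and let $n_d$ be the number of vertices in $V$ of degree at least $d$. For $4f\leq d\leq m$, choose $W$ uniformly among the subsets of $U$ of size $\lceil4fm/d\rceil\leq5fm/d$. If $v\in V$ has degree at least $d$, its number of neighbors in $W$ is hypergeometric, with mean $\mu\geq4f$ and variance at most $\mu$. By Chebyshev's inequality, this number is less than $f$ with probability at most $16/(9\mu)<1/2$. Taking expectations in the bound from the first paragraph, we obtain $n_d\leq2c(5fm/d)^\alpha$. Hence
\begin{equation*}
    |E|=\sum_{d=1}^mn_d\leq4f|V|+2c(5fm)^\alpha\sum_{d\geq1}d^{-\alpha},
\end{equation*}
and the series converges. If $|V|\geq\epsilon|U|^\alpha$, this gives $|E|\leq(4f+c'/\epsilon)|V|$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\ex(m,K_{s,t})=O(m^{2-1/s})$ by~\cite{KST}, Proposition~\ref{upper} shows that $\sigma=2-1/s$ has the property in the definition of the linear threshold.

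Now let $\sigma<2-1/s$, take $\epsilon=1$, and let $\delta$ be arbitrary. Choose an integer $k\geq\max\{\delta,2\}$, and let $G=(U\sqcup V,E)$ be the incidence graph of the hypergraph given by Theorem~\ref{berge}. If $m=|U|$ is large enough, then $|V|\geq|U|^\sigma$. Also $|E|=k|V|\geq\delta|V|$, and $G$ contains no copy of $K_{s,t}'$. So $\sigma$ does not have the required property.
\end{proof}

\section{Grid-free real point-line arrangements}\label{sec_grid}

The edges in Proposition~\ref{construction} are defined by linear formulas over the integers. This allows us to transfer the hypergraph to the plane without changing any incidence.

\begin{proof}[Proof of Theorem~\ref{grid}]
For the upper bound, choose two lines of $L$ through each point of $P$. Different points give different pairs, so we obtain a graph on $L$ with $|P|$ edges. A copy of $K_{s,t}$ in this graph would be an $s$-by-$t$ grid. Hence $|P|\leq\ex(m,K_{s,t})=O(m^{2-1/s})$.

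For the lower bound, take $p$, $\lambda_j$, $U$, $\chi$, and $\mathcal{E}$ from Proposition~\ref{construction}. The linear map $\nu(v)=v_1+v_2p+\dots+v_sp^{s-1}$ from $\Z^s$ to $\Z$ is injective on $[p-1]^s$. Define
\begin{equation*}
    P=\{(\nu(x),\nu(y)):(x,y)\in\mathcal{E}\}\qquad\text{and}\qquad L=\{\ell_v:v\in U\},
\end{equation*}
where $\ell_v$ is the line $\{(X,Y):X+\lambda_{\chi(v)}Y=\nu(v)\}$. Then $|P|=|\mathcal{E}|$ and $|L|=|U|\leq m$.

The point $(\nu(x),\nu(y))$ lies on $\ell_v$ if and only if $\nu(x+\lambda_{\chi(v)}y)=\nu(v)$. Both vectors belong to $[p-1]^s$, so this means $v=x+\lambda_{\chi(v)}y$, which by (II) is equivalent to $v\in e(x,y)$. Thus $(P,L)$ has the same incidence graph as the hypergraph in (III), with lines in the role of vertices. Every point of $P$ lies on exactly $k$ lines of $L$, and an $s$-by-$t$ grid would be a Berge copy of $K_{s,t}$. Property (I) completes the proof.
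\end{proof}

\begin{remark}
By Theorems~1.1 and~1.2 of~\cite{KLZ}, any $m$ points and $n$ lines in $\mathbb{R}^2$ whose incidence graph has no copy of $K_{s,t}'$, with the points on the left, determine
\begin{equation*}
    O\left(m^{\frac{\sigma}{2\sigma-1}+\epsilon}n^{\frac{2\sigma-2}{2\sigma-1}}+m+n\right)
\end{equation*}
incidences, where $\sigma=2-1/s$ and $\epsilon>0$ is arbitrary. When $t>(s-1)!$, this statement fails for every $\sigma$ with $1\leq\sigma<2-1/s$. Indeed, the dual of the configuration above has at most $m$ points, $n=m^{2-1/s-o(1)}$ lines, and $kn$ incidences, where $k$ is as large as we wish. The first term of the bound equals $m^\epsilon(m^\sigma/n)^{1/(2\sigma-1)}n$, which is $o(n)$ for small $\epsilon$.
\end{remark}

\section{Remarks}\label{sec_remark}

Our arguments apply beyond complete bipartite graphs.

\begin{remark}
If $F$ contains $K_{s,(s-1)!+1}$ for some $s\geq2$ and $\ex(m,F)=O(m^{2-1/s})$, then Theorem~\ref{berge} and Proposition~\ref{upper} show that the linear threshold of $F'$ is exactly $2-1/s$. For instance, it is $3/2$ for every $F$ that contains a $4$-cycle and has $\ex(m,F)=O(m^{3/2})$.
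\end{remark}

We close with two problems. Theorem~\ref{main} covers all $t\geq s$ when $s\in\{2,3\}$. For $4\leq s\leq t\leq(s-1)!$, it gives only the lower bound $2-1/r$, where $r$ is the largest integer with $(r-1)!<t$. For example, the linear threshold of $K_{4,4}'$ lies between $5/3$ and $7/4$. By Proposition~\ref{upper}, a proof that the threshold equals $2-1/s$ for all $t\geq s$ would also determine the Tur\'an exponent of every $K_{s,t}$, which is a long-standing open problem. The following question does not require knowing that exponent.

\begin{problem}
For $2\leq s\leq t$, is the linear threshold of $K_{s,t}'$ equal to the infimum of all $\alpha$ with $\ex(m,K_{s,t})=O(m^\alpha)$?
\end{problem}

A natural next case is the range $t\geq C^s$, for a suitable absolute constant $C$, in which Bukh~\cite{Bukh} proved that $\ex(m,K_{s,t})=\Theta(m^{2-1/s})$. Our proof relies on the identity~\eqref{eq:homogeneous}, and we have not found an analogue of it for his graphs.

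The second problem concerns the subpolynomial factor in Theorem~\ref{berge}. It has no effect on linear thresholds, but it is inherent in our use of Lemma~\ref{behrend}.

\begin{problem}
Given $s\geq2$, is there a $t$ such that, for every $k$, there are $k$-uniform hypergraphs with $m$ vertices, $\Omega_k(m^{2-1/s})$ edges, and no Berge copy of $K_{s,t}$?
\end{problem}

\end{document}
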